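\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\bar\ell}

\begin{document}

\title{\bf The Group Generated by Localised Boosts\\ in Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
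\maketitle

\begin{abstract}
Modular localisation attaches a one-parameter unitary group to a spacetime region. For a wedge this is a group of Lorentz boosts. For a double cone in a massive theory it is a ``localised boost'' with no known geometric meaning. Schroer and collaborators proposed that the localised boosts together form an infinite-dimensional hidden symmetry group.

We determine the closure of this group for free particles in three or more spacetime dimensions. For a massive particle of any integer or half-integer spin, it is the full unitary group of the one-particle space. The double cones of one fixed radius, however small, already suffice. For intersections of two wedges the same holds in every irreducible positive energy representation with non-trivial translations, including massless particles, continuous spin and anyons.

It follows that the localised boosts of a massive free field approximate every transformation of passive linear optics. The only operators commuting with all of them are functions of the particle number.
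\end{abstract}

\section{Introduction}

Brunetti, Guido and Longo \cite{BGL} showed that a positive energy representation of the Poincar\'e group determines a real subspace $\sH(\cO)$ of localised vectors for each causally complete region $\cO$. When this subspace is standard it has a modular group $\Delta_\cO^{it}$. In his review of the subject, Balachandran \cite[Section 7.2]{Bal} calls these groups localised boosts. He observes that there are infinitely many of them, that they all fix the vacuum, and that their physical meaning is open.

The question of what they generate goes back to Schroer and Wiesbrock \cite{SW}. Fassarella and Schroer \cite{FS1,FS2} describe the group generated by the $\Delta_\cO^{it}$ of all double cones as an infinite-dimensional Lie group with a ``fuzzy'' action. They propose it as a higher-dimensional substitute for the diffeomorphisms of the circle, but do not identify it.

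More is known about the individual modular groups. For massless particles of finite helicity in four dimensions, those of double cones are conformal transformations \cite{HL,Hislop}. For continuous spin the subspaces of double cones are trivial \cite{LMR}. For the massive scalar field there are an implicit operator formula \cite{FG}, numerical results \cite{BCM}, and a recent solution for an interval in two dimensions \cite{AF}. For regions bounded by a cut of a null plane, the modular Hamiltonian was found by Casini, Teste and Torroba \cite{CTT}, and obtained rigorously for the free scalar field by Morinelli, Tanimoto and Wegener \cite{MTW}.

Here we identify the closed group which the localised boosts generate. It is as large as it could be: for an irreducible massive representation it contains every unitary operator on the one-particle space.

No formula for the modular operator of a double cone is needed. We boost the double cone to the speed of light and show that its rescaled modular group has an explicit limit, which is independent of the mass. For massless particles of finite helicity in four dimensions this limit is a conformal transformation. If there is a mass, the limit and the Poincar\'e group generate everything.

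Section 2 states the results. Sections 3 and 4 treat two wedges and contain the algebraic part of the argument. Sections 5 and 6 treat double cones. Section 7 draws the consequences.

\section{The Localised Boost Groups}

\subsection{Preliminaries}

Spacetime has dimension $d=n+2\geq3$. The Minkowski product is $\langle\cdot,\cdot\rangle$, and a dot denotes the Euclidean product of $\R^n$. Fix future null vectors $\ell,\lb$ with $\langle\ell,\lb\rangle=1$ and write
\begin{equation}
x=v\ell+w\lb+y=(v,w,y),\qquad y\in\R^n,\qquad \langle x,x\rangle=2vw-|y|^2 .
\end{equation}
The reference wedge is $W_0=\{v>0,\ w<0\}$. We use the boosts, the reflection and the null rotations
\begin{align}
\Lambda(t)(v,w,y)&=(e^tv,\,e^{-t}w,\,y),\qquad j(v,w,y)=(-v,-w,y),\nonumber\\
N_b(v,w,y)&=\big(v+b\cdot y+\tfrac12w|b|^2,\ w,\ y+wb\big),\qquad b\in\R^n .
\end{align}
Let $\cP$ be the universal covering of the proper orthochronous Poincar\'e group. The subgroups above and the automorphism $g\mapsto jgj$ are lifted to $\cP$.

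Throughout, $U$ is a continuous unitary representation of $\cP$ on a separable Hilbert space $\cH$. It has positive energy and no non-zero translation invariant vector. We write $U(x)=e^{i\langle x,P\rangle}$ and $M^2=\langle P,P\rangle$. An anti-unitary involution $J$ with $JU(g)J=U(jgj)$ is also given.

A closed real subspace $\sH$ is \emph{standard} if $\sH+i\sH$ is dense and $\sH\cap i\sH=\{0\}$. Its Tomita operator $S_\sH(\xi+i\eta)=\xi-i\eta$ defines the modular operator $\Delta_\sH=S_\sH^*S_\sH$. We use the following fact \cite{Longo}: if a closed real subspace of $\sH$ has dense complex span and is invariant under $\Delta_\sH^{it}$, then it equals $\sH$.

Following \cite{BGL}, put
\begin{equation}
\Delta_0^{it}=U(\Lambda(-2\pi t)),\qquad S_0=J\Delta_0^{1/2},\qquad \sH_0=\ker(1-S_0).
\end{equation}
The subspace $\sH_0$ is standard, with Tomita operator $S_0$. Positivity of the energy gives \cite[Section 3]{BGL}
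\begin{equation}\label{iso}
U(x)\sH_0\subset\sH_0\qquad\text{for }x\in\overline{W_0}.
\end{equation}
We call the spaces $U(g)\sH_0$ \emph{wedge subspaces}.

Suppose that the spin is integer or half-integer, meaning that $U$ factors through the double covering. This is automatic for $d\geq4$. The stabiliser of $W_0$ then commutes with $J$ and $\Delta_0$, so $U(g)\sH_0$ depends only on $W=gW_0$. We denote it by $\sH(W)$, and for a double cone $\cO$ we set
\begin{equation}
\sH(\cO)=\bigcap_{W\supset\cO}\sH(W).
\end{equation}
These are the spaces $\mathrm{Re}\,\cH(\cO)$ of \cite{Bal}. The statistical factor which is inserted there for half-integer spin multiplies them by a phase, and does not change the modular operators.

\subsection{The Two Theorems}

The unitary group $\cU(\cH)$ carries the strong operator topology. For a standard subspace $\sH$, let $G(\sH)$ be the closed subgroup of $\cU(\cH)$ generated by
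\begin{equation}
U(g)\,\Delta_\sH^{it}\,U(g)^*,\qquad g\in\cP,\ t\in\R .
\end{equation}
Thus $G(\sH(\cO))$ is generated by the localised boosts of all double cones with the same radius as $\cO$. Let $\cM=U(\cP)''$, and let $\cU(\cM)$ be its unitary group. If $U$ is irreducible, then $\cU(\cM)=\cU(\cH)$.

\begin{theorem}\label{T1}
Let $U$ be a finite direct sum of irreducible representations of positive mass and integer or half-integer spin. Then for every double cone $\cO$,
\[
G(\sH(\cO))=\cU(\cM).
\]
In particular, if $U$ is irreducible, finite products of modular unitaries of double cones of any one radius are dense in $\cU(\cH)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $U$ be any representation as in Section 2.1, and let $e\in\R^n$ be a unit vector. The subspace $\sH_\cap=\sH_0\cap U(N_e)\sH_0$, which belongs to the intersection of the wedges $W_0$ and $N_eW_0$, is standard, and
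\[
G(\sH_\cap)=\cU(\cM).
\]
\end{theorem}

One inclusion in each theorem is easy. It also shows that adding further regions cannot enlarge the group.

\begin{lemma}\label{upper}
If $\sH$ is a standard intersection of wedge subspaces, then $G(\sH)\subset\cU(\cM)$.
\end{lemma}

\begin{proof}
Since $J\cM'J=\cM'$, the commutant $\cM'$ is spanned by its elements $T$ with $JTJ=T$. Such a $T$ and its adjoint map every wedge subspace into itself, and hence map $\sH$ into itself. So $TS_\sH\subset S_\sH T$ and $T^*S_\sH\subset S_\sH T^*$. The adjoint of the second relation gives $TS_\sH^*\subset S_\sH^*T$. Therefore $T$ commutes with $\Delta_\sH$, and $\Delta_\sH^{it}\in\cM''=\cM$.
\end{proof}

\section{Localisation on a Null Plane}

\subsection{The Light-Front Form of $U$}

We first note that
\begin{equation}\label{noev}
\langle a,P\rangle\ \text{has no eigenvalues if }a\neq0 .
\end{equation}
Indeed, let $\Sigma$ be a hyperplane in momentum space and let $p\neq0$. The Lorentz transformations $A$ with $Ap\in\Sigma$ form the zero set of a non-constant analytic function, which has Haar measure zero. By Fubini's theorem and separability, the spectral projection of $A^{-1}\Sigma$ vanishes for almost every $A$. By covariance so does that of $\Sigma$.

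Let $Q=\langle\ell,P\rangle$, which is thus positive and injective. Define the transverse momentum $k$ by $U(y)=e^{-iy\cdot k}$. Then
\begin{equation}\label{Pbar}
\langle\lb,P\rangle=\frac{|k|^2+M^2}{2Q}.
\end{equation}
The $U(N_b)$ commute with each other and with $Q$. Hence $U(N_b)=\exp(iQ\,b\cdot Y)$ for commuting self-adjoint operators $Y_1,\dots,Y_n$. This is the familiar light-front description \cite{KS}.

The group law gives $U(N_b)kU(N_b)^*=k-Qb$. It also shows that $U(\Lambda(t))$ commutes with $Y$ and $k$ and transforms $Q$ into $e^tQ$. By the Stone--von Neumann theorem,
\begin{equation}\label{LF}
\cH=L^2(\R_+,dq/q)\otimes L^2(\R^n,dy)\otimes\cV,
\end{equation}
where $\cV$ is a multiplicity space and
\begin{equation}
Q=q,\qquad Y=y,\qquad k=-i\partial_y,\qquad \big(U(\Lambda(t))\psi\big)(q,y)=\psi(e^tq,y).
\end{equation}
The mass acts only on $\cV$. The operator $J$ commutes with $Q$, $Y$ and the boosts, and reverses $k$. So it is complex conjugation on the first two factors times a conjugation of $\cV$. We denote the fixed space of the latter by $\cV_\R$.

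For a real Borel function $\gamma$ on $\R^n$, define
\begin{equation}
T_\gamma=\exp\big(iQ\,\gamma(Y)\big).
\end{equation}
It translates the light ray at transverse position $y$ by $\gamma(y)$. The modular group of $T_\gamma\sH_0$ is
\begin{equation}\label{cut}
T_\gamma\Delta_0^{it}T_\gamma^*=T_{(1-e^{-2\pi t})\gamma}\,\Delta_0^{it}.
\end{equation}
This is the one-particle form of the null cut formula of \cite{CTT,MTW}. For an affine function $\lambda(y)=c+b\cdot y$ we have $T_\lambda=U(c\ell)U(N_b)$, and $T_\lambda\sH_0$ is the subspace of the wedge
\begin{equation}\label{Wl}
W_\lambda=\big\{w<0,\ \ v-b\cdot y+\tfrac12w|b|^2>c\big\}.
\end{equation}

Let $G$ be a closed subgroup of $\cU(\cH)$ which is normalised by $U(\cP)$. Put
\begin{equation}
\Gamma(G)=\{\gamma:\ T_{s\gamma}\in G\text{ for all }s\in\R\}.
\end{equation}
This is a real vector space. It is closed under pointwise limits of sequences and invariant under translations and rotations of $\R^n$. Null translations and null rotations, with their conjugates, generate $\cP$. Therefore
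\begin{equation}\label{aff}
\text{if $\Gamma(G)$ contains the affine functions, then }U(\cP)\subset G .
\end{equation}

\subsection{The Intersection of Two Wedges}

Both $J$ and $\Delta_0$ act separately at each $y$. So $\sH_0$ consists of the $\psi$ such that $\psi(\cdot,y)$ lies in a fixed real subspace $\fh_\cV\subset L^2(\R_+,dq/q)\otimes\cV$ for almost all $y$. Likewise, $\psi\in T_\gamma\sH_0$ means that $\psi(\cdot,y)\in e^{iq\gamma(y)}\fh_\cV$ for almost all $y$. By (\ref{iso}), $e^{iqc}\fh_\cV$ decreases as $c$ increases. Hence
\begin{equation}
\sH_\cap=T_{\gamma}\sH_0,\qquad \gamma(y)=\max(0,e\cdot y),
\end{equation}
and this subspace is standard.

Let $G=G(\sH_\cap)$. For affine $\lambda$, the subspace $T_{\gamma+\lambda}\sH_0$ is a Poincar\'e transform of $\sH_\cap$. Dividing its modular unitaries (\ref{cut}) by those of $\sH_\cap$ gives $T_{(1-e^{-2\pi t})\lambda}\in G$. So $\lambda\in\Gamma(G)$, and $U(\cP)\subset G$ by (\ref{aff}). In particular $\Delta_0^{it}\in G$, and then (\ref{cut}) gives $\gamma\in\Gamma(G)$.

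Translates of $\gamma$ and affine functions span the continuous functions of $e\cdot y$ which are linear on finitely many pieces. Rotating and taking pointwise limits, we find
\begin{equation}\label{cos}
\cos(a\cdot y+\theta)\in\Gamma(G)\qquad\text{for all }a\in\R^n,\ \theta\in\R .
\end{equation}

\section{From the Null Plane to All Unitaries}

We now prove the following statement. With Section 3.2 and Lemma \ref{upper}, it completes the proof of Theorem \ref{T2}.

\begin{prop}\label{PA}
If a closed subgroup $G\subset\cU(\cH)$ contains $U(\cP)$ and fulfils (\ref{cos}), then $\cU(\cM)\subset G$.
\end{prop}

\subsection{Preliminaries}

As in quantum control theory \cite{LB,BP}, we build new one-parameter groups from sums and commutators of generators. Call a self-adjoint operator $X$ a \emph{generator} if $e^{itX}\in G$ for all $t$. Let $\fL$ be the complex span of the bounded generators. The Lie product formula and the commutator formula show that $\fL$ is a Lie algebra, and that its self-adjoint elements are generators. It is invariant under adjoints and under conjugation by $G$.

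The space $\fL$ is weakly closed. Indeed, $X\mapsto e^{itX}$ is strongly continuous on the bounded self-adjoint operators \cite{Kap}. So the bounded generators form a strongly closed convex set, and such a set is weakly closed.

Every unitary in a von Neumann algebra is the exponential of a skew-adjoint element of it. It is therefore enough to prove that $\cM\subset\fL$.

We also need the generators which commute with $Q$ and are bounded on each spectral subspace $1/r\leq Q\leq r$. Let $\fL_Q$ be their complex span. On each of these subspaces the two product formulas converge in norm. Hence $\fL_Q$ is also a Lie algebra, and it is closed under convergence in norm on each of them. Its bounded elements belong to $\fL$.

\subsection{One Null Plane}

Put $u=k/Q$ and $V(z)=\exp i(a\cdot Y+b\cdot u)$ for $z=(a,b)\in\R^{2n}$. Since $[Y_i,u_j]=i\delta_{ij}/Q$,
\begin{equation}\label{comm}
[V(z),V(z')]=-2i\sin\!\Big(\frac{a\cdot b'-a'\cdot b}{2Q}\Big)\,V(z+z').
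\end{equation}
By (\ref{Pbar}), conjugation with $U(t\lb)$ sends $Y$ to $Y+tu$. So (\ref{cos}) implies that $QV(a,ta)\in\fL_Q$ for all $a$ and $t$.

Let $\omega\in\R^n$ be a unit vector and $z=(a\omega,b\omega)$ with real $a\neq0$ and $b$. Write $z=z_1+z_2$, where $z_1=(a_1\omega,b_1\omega)$ and $a_1\neq0,a$. Both $QV(z_1)$ and $QV(z_2)$ are in $\fL_Q$. The numerator in (\ref{comm}) equals $a_1b-ab_1$, which takes every real value as $b_1$ varies. Thus
\begin{equation}
Q^2\sin(s/Q)\,V(z)\in\fL_Q\qquad\text{for all }s\in\R .
\end{equation}
The functions $\sin(s/q)$ span a dense subspace of $C[1/r,r]$, because the sine transform is injective on measures with compact support in $(0,\infty)$. Hence $f(Q)V(z)\in\fL$ for every bounded continuous $f$. By weak closedness this extends to all bounded Borel $f$, and to $a=0$.

In particular $\fL$ contains $f(Q)V(a,0)$ and $V(0,b)$ for all $a,b\in\R^n$. By (\ref{comm}) it contains $f(Q)\sin(a\cdot b/2Q)V(a,b)$. If $a\cdot b\neq0$, the sine vanishes only on a null set, and weak closedness gives $f(Q)V(a,b)\in\fL$. The case $a\cdot b=0$ follows by continuity. These operators span a $*$-algebra, and so $\fL$ contains the von Neumann algebra generated by $Q$, $Y$ and $k$:
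\begin{equation}\label{N0}
\cN_0=L^\infty(\R_+)\otimes B(L^2(\R^n))\otimes1\ \subset\ \fL .
\end{equation}

\subsection{All Null Planes}

The algebra $\cN_0$ does not act on the spin. To reach the spin we combine different null planes. The computation with matrix units below is the one used for Lie algebras graded by root systems \cite{BM}.

\begin{lemma}\label{ideal}
There is a von Neumann algebra $\cN$ with $\cN_0\subset\cN\subset\fL$ and $[\fL,\cN]\subset\cN$.
\end{lemma}

\begin{proof}
Write $\cH=L^2(\R^n)\otimes\cH_1$, and let $e_{ij}$, $i,j\in\mathbb N$, be matrix units of the first factor. They lie in $\fL$ by (\ref{N0}). An operator $X$ has entries $X_{ij}\in B(\cH_1)$.

Let $X\in\fL$ and $i\neq j$. Then $[e_{ii},[e_{jj},X]]=-e_{ii}Xe_{jj}-e_{jj}Xe_{ii}$, and one more commutator with $e_{ii}$ separates the two terms. So $e_{ij}\otimes X_{ij}\in\fL$.

For distinct $i,j,l$ we have $[e_{ij}\otimes A,\,e_{jl}\otimes B]=e_{il}\otimes AB$. Taking $A=1$ or $B=1$ shows that $\cR=\{A:\ e_{ij}\otimes A\in\fL\}$ does not depend on the pair $i\neq j$. The same identity then shows that $\cR$ is an algebra. It is unital, self-adjoint and weakly closed.

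Put $\cN=B(L^2(\R^n))\otimes\cR$, which contains $\cN_0$. For $A\in\cR$,
\[
[e_{ij}\otimes A,\,e_{ji}\otimes1]=(e_{ii}-e_{jj})\otimes A\in\fL .
\]
The weak limit $j\to\infty$ gives $e_{ii}\otimes A\in\fL$. Hence $\cN\subset\fL$.

Finally let $X\in\fL$, $A\in\cR$ and $i\neq j$. The $(i,j)$ entry of $[X,e_{ij}\otimes A]$ is $X_{ii}A-AX_{jj}$, so this operator lies in $\cR$. With $A=1$ we get $X_{ii}-X_{jj}\in\cR$, and then $[X_{11},\cR]\subset\cR$. Thus $X-1\otimes X_{11}\in\cN$ and $[1\otimes X_{11},\cN]\subset\cN$.
\end{proof}

We use the following cancellation rule. If $a\neq0$, $U(a)\in\cN$ and $(1-U(a))X\in\cN$, then $X\in\cN$. Indeed, $1-U(a)$ is injective by (\ref{noev}), so $X$ is a strong limit of operators $f(U(a))(1-U(a))X$ with bounded $f$.

The algebra $\cN_0$ contains the $U(N_b)$ and the translations in the plane $w=0$. Since $\fL$ is Poincar\'e invariant, it contains all null translations and all null rotations. Let $b\neq0$ and $t\neq0$. The vector $a=t(N_b\lb-\lb)$ is non-zero and lies in the plane $w=0$. Moreover
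\begin{equation}
[U(t\lb),U(N_b)]=(1-U(a))\,U(t\lb)\,U(N_b)\in\cN .
\end{equation}
Hence $U(t\lb)\in\cN$, so $\cN$ contains all translations.

Now let $A$ be any null rotation and choose $x$ with $Ax\neq x$. Then
\begin{equation}
[U(x),U(A)]=\big(1-U(Ax-x)\big)\,U(x)\,U(A)\in\cN ,
\end{equation}
so $U(A)\in\cN$. These elements generate $U(\cP)$. Therefore $\cM\subset\cN\subset\fL$. This proves Proposition \ref{PA} and Theorem \ref{T2}.\qed

\subsection{The Role of the Mass}

A double cone will provide only the function $|y|^2$. When there is a mass, that is enough.

\begin{prop}\label{PB}
Suppose that $M$ is injective. If a closed subgroup $G\subset\cU(\cH)$ contains $U(\cP)$ and $|y|^2\in\Gamma(G)$, then $\cU(\cM)\subset G$.
\end{prop}

\begin{proof}
We verify (\ref{cos}). By (\ref{Pbar}), $G$ contains $C(s)$ and $F(t)Z(t)$, where
\[
C(s)=e^{isQ|Y|^2/2},\qquad F(t)=e^{it|k|^2/2Q},\qquad Z(t)=e^{itM^2/2Q}.
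\]
After $y$ is rescaled by $\sqrt q$, the operators $C(s)$ and $F(t)$ no longer depend on $q$. They generate the metaplectic representation $\mu$ of the double covering of $SL(2,\R)$ \cite{Folland}. It commutes with $Q$ and $M$, and it acts on the pair $(Y,u)$ by the linear transformations in $SL(2,\R)$.

Each $\mu(g)$ belongs to $G$ up to a factor $Z(t)$. These factors commute with $\mu$ and with each other, so they cancel in group commutators. A connected semisimple Lie group equals its commutator subgroup. So $G$ contains all $\mu(g)$, and therefore all $Z(t)$.

Let $\cF$ be the set of real Borel functions $\varphi(q,u,m)$, with $q,m>0$, for which $\varphi(Q,u,M)$ is a generator. It is a vector space, closed under pointwise limits of sequences. It is invariant under the dilations of $u$, by $\mu$, and under the translations of $u$, by $U(N_b)$.

Conjugating $Z(t)$ with a rotation which takes $\ell$ to a positive multiple of $\lb$ shows that $M^2/2\langle\lb,P\rangle$ is a generator. With $r=q/m$, this is the function $q/(1+r^2|u|^2)$. Hence
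\[
\frac{q}{1+s\,r^2|u-b|^2}\in\cF\qquad\text{for }s>0,\ b\in\R^n .
\]
The Taylor coefficients at $s=0$ are successive pointwise limits of linear combinations of these functions. So $q\,r^{2j}|u-b|^{2j}\in\cF$ for all $j\geq0$. Differentiating in $b$, we may replace $|u-b|^{2j}$ by any derivative of $|u|^{2j}$.

These derivatives span a space containing all polynomials of degree at most $j$. To see this, write $|u|^{2j}=c\int_{S^{n-1}}(\omega\cdot u)^{2j}d\omega$ with $c>0$. If $\chi\neq0$ is real and homogeneous of degree $j$, then
\[
\chi(\partial)^2|u|^{2j}=c\,(2j)!\int_{S^{n-1}}\chi(\omega)^2d\omega>0 .
\]
So $\chi\mapsto\chi(\partial)|u|^{2j}$ is an injective, and hence surjective, map of the homogeneous polynomials of degree $j$ to themselves. Further derivatives give the lower degrees.

Thus $q\,r^{2j}\chi(u)\in\cF$ for every real polynomial $\chi$ and all $j\geq\deg\chi$. By the Weierstrass theorem, linear combinations of these powers $r^{2j}$ can be chosen to converge to $1$ pointwise on $(0,\infty)$. So $q\,\chi(u)\in\cF$, and then $q\cos(a\cdot u+\theta)\in\cF$. Conjugation with an element of $\mu$ which takes $u$ to $Y$ gives (\ref{cos}). Proposition \ref{PA} now applies.
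\end{proof}

\section{Vectors Localised in a Double Cone}

\subsection{A Single Light Ray}

Fix a real number $\alpha\geq1$. For $f\in C_c^\infty(\R)$ define a vector of $L^2(\R_+,dq/q)$ by
\begin{equation}\label{br}
[f](q)=(-iq)^\alpha\int f(v)\,e^{iqv}dv ,
\end{equation}
using the principal branch. For an open interval $I$, let $\fh(I)$ be the closure of the set of $[f]$ with real $f$ supported in $I$. For integer $\alpha$ these are the subspaces of the chiral current and its derivatives \cite{GLW}. We derive what we need for general $\alpha$.

The complex span of $\fh(I)$ is dense. Indeed, a vector orthogonal to it defines a boundary value of a function analytic in a half-plane, and this boundary value vanishes on $I$.

If $f$ is real and supported in $\R_+$, then $[f]$ extends analytically to the upper half-plane, with $\overline{[f](-q)}=[f](q)$. So $[f]$ is fixed by the Tomita operator built from complex conjugation and the dilations $\psi(q)\mapsto\psi(e^{-2\pi t}q)$. These dilations preserve $\fh(\R_+)$. By the fact quoted in Section 2.1, $\fh(\R_+)$ is standard and they form its modular group.

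\begin{lemma}\label{ray}
For $I=(v_1,v_2)$ bounded, $\fh(I)$ is standard. Its modular operator $\delta_I$ fulfils
\[
\lim_{\ep\downarrow0}\ \delta_{I/\ep}^{\,i\ep t}=e^{-it\kappa(I)q}\quad\text{strongly},\qquad \kappa(I)=-\frac{2\pi v_1v_2}{v_2-v_1}.
\]
This holds whether or not $0\in I$.
\end{lemma}

\begin{proof}
The scalar product is
\[
([f],[g])=\Gamma(2\alpha)\iint\overline{f(v)}\,g(v')\,\big(0+i(v-v')\big)^{-2\alpha}dv\,dv' ,
\]
where $\Gamma$ is here Euler's function. Let $m$ be an increasing M\"obius map with no pole on an interval $I_0$. Then $m(v)-m(v')=(v-v')\sqrt{m'(v)m'(v')}$ on $I_0$. Consequently the map $m_*$ defined by $(m_*f)(m(v))=m'(v)^{\alpha-1}f(v)$ preserves the scalar product on $C_c^\infty(I_0)$. By density it extends to a unitary operator.

The modular group of $\fh(\R_+)$ is implemented in this way by $v\mapsto e^{-2\pi t}v$. Transport it by $m(v)=(v_1+v_2v)/(1+v)$. We find that $\fh(I)$ is standard and that
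\begin{equation}\label{mob}
\delta_I^{it}[f]=[m_{t*}f]
\end{equation}
for $f$ supported in $I$, where $m_t$ is the flow of the vector field
\[
-2\pi\,\frac{(v-v_1)(v_2-v)}{v_2-v_1}\,\partial_v .
\]
Both sides of (\ref{mob}) define bounded operators. So (\ref{mob}) remains true for $f$ supported in any interval $I_0\supset I$ on which $m_t$ has no pole.

For the interval $I/\ep$ and the time $\ep t$, the M\"obius map is $v\mapsto\ep^{-1}m_{\ep t}(\ep v)$. Take a bounded open interval $I_0$ containing $\bar I$ and $0$. For small $\ep$ this map has no pole on $I_0/\ep$, and $I_0/\ep$ contains the support of any given $f$. The map converges to $v\mapsto v-\kappa(I)t$, locally uniformly with all derivatives. This proves the limit on a dense set of vectors.
\end{proof}

\subsection{Introducing Spin}

From now on $U$ is as in Theorem \ref{T1}. The operator $J$ commutes with $M$ and with the $2\pi$ rotation, so all localisation subspaces split according to their eigenvalues. Until the end of Section 6.3 we can therefore assume that there is a single mass $m>0$ and that the $2\pi$ rotation is $+1$ or $-1$.

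For a function $f(v,y)$ with values in $\cV$, apply (\ref{br}) at each $y$ to obtain a vector $[f]\in\cH$.

\begin{lemma}\label{loc}
There is an $\alpha\geq1$ with the following property. If $\cO$ is a double cone and $f$ is a smooth $\cV_\R$-valued function with compact support in $\cO\cap\{w=0\}$, then $[f]\in\sH(\cO)$. Moreover $\sH(\cO)$ is standard.
\end{lemma}

\begin{proof}
We pass from Wigner's wave functions to a finite-dimensional representation of the Lorentz group, as in \cite{Wein} and \cite[Section 8]{Bal}.

\emph{Step 1: covariant test functions.} Let $\hat p=m(\ell+\lb)/\sqrt2$, and let $\sigma$ be the finite-dimensional representation of its little group $\mathrm{Spin}(d-1)$ which induces $U$. A vector of $\cH$ is a function on the spin group with $\psi(Lr)=\sigma(r)^{-1}\psi(L)$, and
\[
(U(x,A)\psi)(L)=e^{i\langle x,L\hat p\rangle}\psi(A^{-1}L).
\]
Put
\[
L(q,k)=N_{k/q}\,\Lambda(\tau),\qquad e^\tau=m/(\sqrt2\,q).
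\]
Restricting $\psi$ to these elements and Fourier transforming in $k$ gives the form (\ref{LF}). So $\cV$ is the space of $\sigma$.

Choose a finite-dimensional representation $D$ of the complex spin group on a space $E$, with the same value on the $2\pi$ rotation as $U$, and a $\mathrm{Spin}(d-1)$-equivariant surjection $\varpi:E\to\cV$. They exist by the Peter--Weyl theorem for $\mathrm{Spin}(d)$. For $F\in C_c^\infty(\R^d,E)$ let $\hat F(p)=\int F(x)e^{i\langle x,p\rangle}dx$, and define two vectors of $\cH$:
\begin{align*}
\psi_F(L)&=\varpi\,D(L^{-1})\,\hat F(L\hat p),\\
\phi_F(L)&=\varpi\,D\big(L^{-1}\Lambda(i\pi)\big)\,\hat F(jL\hat p).
\end{align*}
Let $g=(x,A)$ act by $(gF)(z)=D(A)F(A^{-1}(z-x))$. The complex boost $\Lambda(i\pi)$ acts on spacetime as $j$, and conjugation by it is the automorphism $A\mapsto jAj$. Hence
\begin{equation}\label{cov}
\psi_{gF}=U(g)\psi_F,\qquad \phi_{gF}=U(jgj)\phi_F,\qquad J\phi_{gF}=U(g)J\phi_F .
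\end{equation}

Suppose that $F$ is supported in $W_0$. For $x\in W_0$ and $0\leq\mathrm{Im}\,t\leq\pi$, the imaginary part of $\Lambda(t)x$ lies in the closed forward cone. By the Paley--Wiener estimate, $\hat F(\Lambda(-t)p)$ then decreases rapidly on the mass shell, locally uniformly in $t$. The matrices $D(L^{-1})$ grow polynomially along the standard boosts. So $t\mapsto U(\Lambda(t))\psi_F$ extends continuously to this strip and analytically to its interior, with value $\phi_F$ at $t=i\pi$. This says that $S_0\psi_F=J\phi_F$. By (\ref{cov}),
\begin{equation}\label{indep}
S_{\sH(W)}\psi_F=J\phi_F\qquad\text{for every wedge }W\supset\mathrm{supp}\,F .
\end{equation}
The right side does not depend on $W$.

\emph{Step 2: data on the null plane.} The matrix $D(N_b)$ is a polynomial in $b$. The matrix $D(\Lambda(\tau))$ is diagonalisable with eigenvalues $e^{s\tau}$. The numbers $s$ are all integers or all half-integers, according to the value of the $2\pi$ rotation. Choose $\alpha$ in the same class, so large that $(-iq)^\alpha D(L(q,k))$ is a polynomial in $q$ and $k$.

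Let $\iota$ be a linear right inverse of $\varpi$. Let $F_0$ be the distribution with
\[
\hat F_0(p)=(-iq)^\alpha D(L(q,k))\,\iota\!\int f(v,y)\,e^{i(qv-k\cdot y)}dv\,dy ,
\]
where $q=\langle\ell,p\rangle$ and $k$ is the transverse part of $p$. It is a finite sum of derivatives of $\delta(w)\,\iota f(v,y)$ with matrix coefficients, so it is supported in $\mathrm{supp}\,f$.

Let $\varphi\geq0$ be a test function of integral $1$, supported in $W_0$ close to the origin, and let $F=\varphi*F_0$. Up to a fixed positive normalisation,
\[
\psi_F=\int\varphi(x)\,U(x)[f]\,dx .
\]
Choose $c$ with $v>c$ on $\mathrm{supp}\,f$, and put $W_c=W_0+c\ell$. By Section 5.1, $[f]\in\sH(W_c)$. By (\ref{iso}), also $\psi_F\in\sH(W_c)$.

The support of $F$ lies in $W_c\cap\cO$. Applying (\ref{indep}) to $W_c$ gives $J\phi_F=\psi_F$. Applying it to an arbitrary wedge $W\supset\cO$ then gives $\psi_F\in\sH(W)$. So $\psi_F\in\sH(\cO)$. Letting the support of $\varphi$ shrink to the origin, we obtain $[f]\in\sH(\cO)$.

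\emph{Step 3: standardness.} By (\ref{indep}), if $\mathrm{supp}\,F\subset\cO$, then $\psi_F+J\phi_F$ and $i(\psi_F-J\phi_F)$ belong to $\sH(\cO)$. Such $\psi_F$ are dense by the Reeh--Schlieder argument. Since $\sH(\cO)$ also lies in a wedge subspace, it is standard.
\end{proof}

\section{Sharpening Localisation: The Boosted Double Cone}

Choose the unit of length so that $\cO$ has radius $\sqrt2$. For $\ep>0$ let $\cO_\ep$ be the double cone with tips $\pm(\ell/\ep+\ep\lb)$. It is a Poincar\'e transform of $\cO$. Write $\Delta_\ep$ for the modular operator of $\sH(\cO_\ep)$.

\begin{prop}\label{limit}
For every real $t$,
\begin{equation}
\lim_{\ep\downarrow0}\Delta_\ep^{\,i\ep t}=e^{-ith}\quad\text{strongly},\qquad h=\pi Q\,\big(1-\tfrac12|Y|^2\big).
\end{equation}
\end{prop}

We prove this by enclosing $\sH(\cO_\ep)$ between subspaces whose modular groups are known. Light rays bound it from inside and wedges bound it from outside. The two bounds will agree.

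\subsection{Preliminaries}

Put $A_\ep=-\ep\log\Delta_\ep$, and denote spectral projections by $\one(\cdot)$. For real $a$ define the closed subspaces
\begin{equation}
\cH_a^+=\{\psi:\ \one(A_\ep\leq a)\psi\to0\},\qquad
\cH_a^-=\{\psi:\ \one(A_\ep\geq a)\psi\to0\}.
\end{equation}

The next lemma rests on the monotonicity of modular operators, which Fredenhagen \cite{Fred} used to compare double cones with wedges.

\begin{lemma}\label{comp}
Let $g_\ep\to1$ in $\cP$. Let $\mathsf K_\ep$ be standard subspaces of a fixed closed subspace $\cH_1\subset\cH$. Suppose that $\Delta_{\mathsf K_\ep}^{\,i\ep t}\to e^{-itB}$ strongly on $\cH_1$ for every $t$, with $B$ self-adjoint.
\begin{itemize}
\item[(a)] If $\mathsf K_\ep\subset\sH(g_\ep\cO_\ep)$, then $\one(B>a)\cH_1\subset\cH_a^+$.
\item[(b)] If $\cH_1=\cH$ and $\mathsf K_\ep\supset\sH(g_\ep\cO_\ep)$, then $\one(B<a)\cH\subset\cH_a^-$.
\end{itemize}
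\end{lemma}

\begin{proof}
Since $U(g_\ep)\to1$, replacing $\cO_\ep$ by $g_\ep\cO_\ep$ does not change $\cH_a^\pm$. So we may take $g_\ep=1$.

Consider an inclusion $\sH_1\subset\sH_2$, each subspace being standard in its closed complex span, and put $B_i=-\ep\log\Delta_{\sH_i}$. The Tomita operator of $\sH_2$ extends that of $\sH_1$. For $\xi$ in the range of $\one(B_1\geq a_1)$ we therefore have
\[
\|\Delta_{\sH_2}^{1/2}\xi\|=\|\Delta_{\sH_1}^{1/2}\xi\|\leq e^{-a_1/2\ep}\|\xi\| .
\]
It follows that
\begin{equation}\label{exp}
\|\one(B_2\leq a_2)\,\one(B_1\geq a_1)\|\leq e^{-(a_1-a_2)/2\ep}.
\end{equation}

Now let $B_\ep=-\ep\log\Delta_{\mathsf K_\ep}$. In each vector, the spectral measure of $B_\ep$ converges weakly to that of $B$. For (a), take $a'>a$ and $\psi$ in the range of $\one(B>a')$. Then $\one(B_\ep\geq a')\psi\to\psi$, and (\ref{exp}) gives $\psi\in\cH_a^+$. Let $a'\downarrow a$.

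For (b), take $a'<a$ and $\psi$ in the range of $\one(B<a')$. Then $\one(B_\ep\leq a')\psi\to\psi$, and the adjoint of (\ref{exp}) gives $\psi\in\cH_a^-$. Let $a'\uparrow a$.
\end{proof}

The freedom to choose $g_\ep$ is what makes the bounds sharp. Given $b\in\R^n$ and $c\in\R$, let
\begin{equation}
g_\ep(v,w,y)=\big(v,\ \ w+\ep\,b\cdot y+\tfrac12\ep^2|b|^2v+\ep c,\ \ y+\ep vb\big).
\end{equation}
This is a null rotation fixing $\lb$, followed by a translation, and it tends to the identity. With $s=1+\frac12|b|^2$, the tips of $g_\ep\cO_\ep$ are
\begin{equation}\label{tips}
x_\pm=\big(\pm1/\ep,\ \ \ep(c\pm s),\ \ \pm b\big).
\end{equation}

\subsection{The Bound from Light Rays}

Let $|c|<s$. By (\ref{tips}), the point $(v,0,y)$ lies in $g_\ep\cO_\ep$ exactly when $v_1(y)<\ep v<v_2(y)$, where
\begin{equation}
v_1(y)=-1+\frac{|y+b|^2}{2(s-c)},\qquad v_2(y)=1-\frac{|y-b|^2}{2(s+c)} .
\end{equation}
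Fix a point $(q_0,y_0)$ with $h(q_0,y_0)>a$. Choose $b=y_0$ and write $z=\frac12|y_0|^2$, so that $s=1+z$. Then $v_2(y_0)=1$. As $c\downarrow-s$,
\begin{equation}
v_1(y_0)\to\frac{z-1}{z+1}<1,\qquad -\frac{2\pi\,v_1(y_0)\,v_2(y_0)}{v_2(y_0)-v_1(y_0)}\to\pi(1-z).
\end{equation}
We can therefore choose $c$, an interval $I$ and an open ball $\mathcal B\ni y_0$ such that $\kappa(I)q_0>a$ and $I\subset(v_1(y),v_2(y))$ for all $y\in\mathcal B$.

Let $\mathsf K_\ep$ be the real tensor product of $\fh(I/\ep)$ and $L^2(\mathcal B,\cV_\R)$. It is standard in $\cH_1=\one(Y\in\mathcal B)\cH$, with modular operator $\delta_{I/\ep}\otimes1$. By Lemma \ref{loc} it is contained in $\sH(g_\ep\cO_\ep)$. Lemmas \ref{ray} and \ref{comp}(a) show that $\cH_a^+$ contains all wave functions supported in
\[
\{(q,y):\ y\in\mathcal B,\ \kappa(I)q>a\}.
\]
This set is an open neighbourhood of $(q_0,y_0)$. Countably many such sets cover $\{h>a\}$. Hence
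\begin{equation}\label{low}
\one(h>a)\cH\subset\cH_a^+ .
\end{equation}

\subsection{The Bound from Wedges}

Fix $(q_0,y_0)$ with $h(q_0,y_0)<a$ and $y_0\neq0$. This time choose
\begin{equation}
b=\frac{2y_0}{|y_0|^2},\qquad c=-s,\qquad \lambda(y)=\tfrac12\,y_0\cdot y-\tfrac14|y_0|^2-\tfrac12 .
\end{equation}
By (\ref{Wl}), the wedge $W_{\lambda/\ep}$ is the intersection of the past of the null plane $w=0$ with the future of the null plane
\[
v-\frac{y_0\cdot y}{2\ep}+\frac{w|y_0|^2}{8\ep^2}=-\frac1\ep\Big(\frac{|y_0|^2}4+\frac12\Big).
\]
The upper tip $x_+$ lies on the first plane. The lower tip $x_-=(-1/\ep,-2\ep s,-b)$ lies on the second, because $y_0\cdot b=2$ and $s|y_0|^2=|y_0|^2+2$. So $g_\ep\cO_\ep\subset W_{\lambda/\ep}$.

By (\ref{cut}), the modular unitary of this wedge at time $\ep t$ is
\begin{equation}
T_{(1-e^{-2\pi\ep t})\lambda/\ep}\ \Delta_0^{i\ep t}\ \longrightarrow\ T_{2\pi t\lambda}=e^{-itB},\qquad B=-2\pi Q\,\lambda(Y).
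\end{equation}
The functions $B$ and $h$ agree at $y=y_0$. By Lemma \ref{comp}(b), $\cH_a^-$ contains all wave functions supported in the open neighbourhood $\{B<a\}$ of $(q_0,y_0)$. The set $y=0$ has measure zero, so
\begin{equation}\label{up}
\one(h<a)\cH\subset\cH_a^- .
\end{equation}

The level sets of $h$ have measure zero as well. Hence (\ref{low}) and (\ref{up}) give $\one(A_\ep\leq a)\to\one(h\leq a)$ strongly for every $a$. This implies $e^{-itA_\ep}\to e^{-ith}$ strongly, and Proposition \ref{limit} is proved.\qed

\subsection{Proof of Theorem \ref{T1}}

Let $G=G(\sH(\cO))$. It contains every $\Delta_\ep^{i\ep t}$ and it is closed. By Proposition \ref{limit}, applied to each summand of $U$, the function $\gamma(y)=1-\frac12|y|^2$ belongs to $\Gamma(G)$.

The differences $\gamma(y-a)-\gamma(y)=a\cdot y-\frac12|a|^2$ span the affine functions. So $U(\cP)\subset G$ by (\ref{aff}), and $|y|^2\in\Gamma(G)$. Proposition \ref{PB} gives $\cU(\cM)\subset G$, and Lemma \ref{upper} gives the reverse inclusion.\qed

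\section{The Meaning of the Localised Boosts}

\subsection{The Fock Space}

Let $U$ be irreducible and massive, of integer or half-integer spin. Denote by $\hat V$ the second quantisation of a unitary $V$, on the symmetric or antisymmetric Fock space respectively. The vacuum modular group of the free field algebra built on $\sH(\cO)$ is the second quantisation of $\Delta_{\sH(\cO)}^{it}$ \cite{EO,Foit}.

\begin{cor}
Fix $R>0$. The vacuum modular groups of the algebras of the double cones of radius $R$ generate the closed group $\{\hat V:\ V\in\cU(\cH)\}$. A bounded operator commutes with all these modular groups if and only if it is a function of the particle number.
\end{cor}

\begin{proof}
The map $V\mapsto\hat V$ is a strongly continuous homomorphism, and restriction to the one-particle space is a continuous inverse. Its image is therefore closed in the unitary group of the Fock space, and the first claim follows from Theorem \ref{T1}. The spaces of fixed particle number carry irreducible and mutually inequivalent representations of $\cU(\cH)$; see for instance \cite{Neeb}. This gives the second claim.
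\end{proof}

The operators $\hat V$ are the transformations of passive linear optics: all phase shifts and beam splitters between arbitrary modes. In the language of quantum information, the localised boosts of a massive free field are a universal set of gates for them. The corollary also recovers the decomposition of Fock space by particle number from the modular groups of arbitrarily small regions.

\subsection{Final Remarks}

\begin{itemize}
\item A single localised boost preserves a region and its causal complement. The closed group which they generate retains no notion of localisation. It maps any one-particle state to any other. For spin zero it contains, for example, the Fourier transformation which exchanges the Newton--Wigner position with the momentum in units of the mass. So the closure of the vacuum modular group proposed in \cite{FS1,FS2} is, in these models, much larger than a group of diffeomorphisms. As a group of operators it is the same for all masses and spins.

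\item The mass cannot be omitted from Theorem \ref{T1}. For the massless scalar field in four dimensions, the modular groups of double cones lie in a representation of the conformal group \cite{HL}. Its image is closed, because its matrix coefficients vanish at infinity \cite{HM}. It is thus a finite-dimensional Lie group. In our argument the mass is essential in Proposition \ref{PB}, through the factor $Z(t)$.

\item Theorem \ref{T2} has no such restriction. It holds for photons, for continuous spin and for anyons, where $U$ is a representation of the universal covering group in $d=3$. For all of them, one wedge generates the Poincar\'e group, while the intersection $W_0\cap N_eW_0$ generates $\cU(\cM)$.

\item We have not treated $d=2$, where there is no transverse position, or interacting theories. The theorems concern the strong closure. They give no bound on the number of modular unitaries needed for a given accuracy, and the double cones which we use are boosted without bound.
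\end{itemize}

\end{document}
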